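\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
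\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\et}{\boldsymbol{\eta}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}

\title{Khintchine-type theorems for uniform inhomogeneous approximations with arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleinbock and Wadleigh found a zero-one law for the inhomogeneous Dirichlet problem, and Neckrasov extended it to quasimultiplicative weight functions. We prove such a law for all weight functions and for every fixed non-integer shift. More generally, the boxes defining the problem may be replaced by products of symmetric convex bodies, which need not be nested or depend on a single parameter. The criterion is whether the union of the polar bodies has finite volume. We also obtain a two-sided estimate for the measure of the exceptional set and a zero-infinity law for Hausdorff measures. The main tool is a Khintchine--Groshev theorem for star-shaped targets of arbitrary shape.
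\end{abstract}

\section{Introduction and main results}

{\it Statements labelled by letters are known. New statements are numbered.}

\subsection{The classical setup}

Fix positive integers $m,n$, put $d=m+n$, and let ${\bf M}_{n,m}$ be the space of real $n\times m$ matrices. We write $|\cdot|$ for the supremum norm, $\|\cdot\|$ for the distance to the integer lattice, $\vol$ for Lebesgue measure, $\e_i$ for the standard basis vectors, and $\B_r=[-1,1]^r$. All our sets of matrices are periodic, so we also regard them as subsets of the torus $\T^{nm}$. Constants in $\ll$ and $\asymp$ depend only on the dimensions, unless we say otherwise.

Let $g$ be a positive non-increasing function. A pair $(\Theta,\et)\in{\bf M}_{n,m}\times\R^n$ is \emph{$g$-Dirichlet} if for every large $T$ some nonzero $\q\in\Z^m$ satisfies $\|\Theta\q-\et\|^n\le g(T)$ and $|\q|^m\le T$.

\begin{thm}[Kleinbock--Wadleigh \cite{KWad}]\label{KW}
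Almost every pair is $g$-Dirichlet if $\sum_l 1/(l^2g(l))$ converges, and almost no pair is $g$-Dirichlet if it diverges.
\end{thm}

Kim and Kim \cite{KK} proved the same law for each fixed $\et\notin\Z^n$, and a version of it for Hausdorff measures. Y.~He \cite{He} obtained a Hausdorff measure law for a fixed shift and power weights, assuming that $g(T)/g(2T)\ge\lambda>1$. For the complementary problem, in which $\Theta$ is fixed, see \cite{MN,KN}.

\subsection{Approximations with weight functions}

A \emph{weight function} is an increasing bijection $w$ of $(0,\infty)$ with $w(1/T)=1/w(T)$. It is \emph{quasimultiplicative} if there are $L>1$ and $1<c_1\le c_2$ with $c_1\le w(L^{k+1})/w(L^k)\le c_2$ for all large $k$. Given weight functions $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_m$, put $\alpha=\prod\alpha_i$ and $\beta=\prod\beta_j$. A pair $(\Theta,\et)$ is \emph{$(g,\underline\alpha,\underline\beta)$-Dirichlet} if the system
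\[
\|\Theta_i\q-\eta_i\|\le\alpha_i(g(T))\quad(1\le i\le n),\qquad |q_j|\le\beta_j(T)\quad(1\le j\le m)
\]
has a nonzero integer solution for every large $T$. Here $\Theta_i$ is the $i$-th row of $\Theta$.

\begin{thm}[Neckrasov \cite{N}]\label{Nec}
Suppose that all $\alpha_i$ and $\beta_j$ are quasimultiplicative. The set of $(g,\underline\alpha,\underline\beta)$-Dirichlet pairs has full or zero measure according as
\begin{equation}\label{oldseries}
\sum_{l=1}^\infty\frac1{l\,\beta(l)\,\alpha(g(l))}
\end{equation}
converges or diverges.
\end{thm}

The proof in \cite{N} uses transference to reduce this to the Khintchine--Groshev theorem for rectangles of Kleinbock and Wang \cite{KWang}. Quasimultiplicativity is needed both for that theorem and for absorbing the constants lost in transference. We will remove this assumption, together with the assumptions that the regions are boxes and that they vary monotonically.

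\subsection{Approximations with convex bodies: definitions}

By a \emph{body} we mean a compact convex set with nonempty interior which is symmetric about the origin. The support function and the open polar of a body $U$ are
\[
h_U(\y)=\max_{\bu\in U}\y\cdot\bu,\qquad U^\circ=\{\y:\ h_U(\y)<1\}.
\]
A \emph{window} is a pair $(U,V)$ of bodies $U\subset\R^n$, $V\subset\R^m$ with $U\subseteq\B_n$ and $V\supseteq\B_m$. It defines the system
\begin{equation}\label{system}
\Theta\q-\et\in U+\Z^n,\qquad \q\in V\cap\Z^m .
\end{equation}
We call $\et$ \emph{admissible} for the window if $\|\eta_i\|\ge2h_U(\e_i)$ for at least one $i$. In that case $\q={\bf 0}$ is not a solution. Any $\et\notin\Z^n$ is admissible once $\diam U$ is small enough.

To a collection $\W$ of windows we attach the open set
\[
\Omega_\W=\bigcup_{(U,V)\in\W}U^\circ\times V^\circ\subseteq\R^n\times\R^m .
\]
For $\Omega\subseteq\R^n\times\R^m$ we write $\Omega[\y]=\{\z:\ (\y,\z)\in\Omega\}$.

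\begin{definition}
A \emph{family} $\F$ assigns to each $T\ge1$ an arbitrary, possibly empty, collection $\F_T$ of windows. A pair $(\Theta,\et)$ is \emph{$\F$-Dirichlet} if, for all large $T$, the system \eqref{system} is solvable for every $(U,V)\in\F_T$. We let ${\bf D}^{\et}[\F]$ be the set of $\Theta$ for which $(\Theta,\et)$ is $\F$-Dirichlet, and put
\[
\F_{\ge T}=\bigcup_{t\ge T}\F_t,\qquad \Omega_T=\Omega_{\F_{\ge T}} .
\]
\end{definition}

A statement such as ``$\diam U\to0$'' will mean convergence as $T\to\infty$, uniformly in $(U,V)\in\F_T$.

\subsection{Main results for Lebesgue measure}

\begin{theorem}\label{main}
Let $\F$ be a family with $\vol U\to0$, and let $\et$ be admissible for all windows of $\F_T$ when $T$ is large. Then ${\bf D}^{\et}[\F]$ has full measure if $\vol\Omega_T<\infty$ for some $T$, and zero measure otherwise.

In particular, if $\diam U\to0$, then this law holds for every $\et\notin\Z^n$, and also for the set of $\F$-Dirichlet pairs.
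\end{theorem}

Behind this law is an estimate which involves no limit and is uniform in all the data.

\begin{theorem}\label{twosided}
Let $\W$ be any collection of windows, each equipped with its own admissible shift. Let $E(\W)$ be the set of $\Theta\in\T^{nm}$ for which at least one of the corresponding systems \eqref{system} has no solution. Then
\[
\vol E(\W)\asymp\min\{1,\vol\Omega_\W\},
\]
with constants depending only on $m$ and $n$.
\end{theorem}

The proof of Theorem \ref{main} also allows the shift to change with the window, as long as it is admissible. For weight functions the criterion becomes a series.

\begin{corollary}\label{weights}
Let $\alpha_i,\beta_j$ be arbitrary weight functions, let $g$ be positive and non-increasing, and let $\et\notin\Z^n$. The set of $\Theta$ for which $(\Theta,\et)$ is $(g,\underline\alpha,\underline\beta)$-Dirichlet has full or zero measure according as
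\begin{equation}\label{newseries}
\sum_{l=1}^\infty\frac1{l^2\,\alpha\bigl(g(\beta^{-1}(l))\bigr)}
\end{equation}
converges or diverges. The same holds for the set of pairs.
\end{corollary}

This contains Theorem \ref{Nec}, since \eqref{oldseries} and \eqref{newseries} converge together whenever the single function $\beta$ is quasimultiplicative. For general $\beta$ the series \eqref{oldseries} can give the wrong answer in either direction; see Section \ref{secweights}.

\subsection{Hausdorff measures}

A \emph{dimension function} is a continuous non-decreasing function $f$ on $[0,\infty)$ with $f(0)=0$. We denote the corresponding Hausdorff measure and Hausdorff content by $\HH^f$ and $\HH^f_\infty$. Diameters are taken in the supremum norm. The next theorem extends the laws of \cite{KK,He} to arbitrary families.

\begin{theorem}\label{hausdorff}
Let $f_0$ be a dimension function such that $r^{-m}f_0(r)$ is non-increasing and tends to infinity as $r\to0$, and let $f(r)=r^{m(n-1)}f_0(r)$. Let $\F$ be a family with $\diam U\to0$ and $\diam V^\circ\to0$, and let $\et\notin\Z^n$. Then $\HH^f\bigl([0,1]^{nm}\setminus{\bf D}^{\et}[\F]\bigr)$ is zero if
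\[
\sum_{\y\in\Z^n\setminus\{{\bf0}\}}|\y|^m\,\HH^{f_0}_\infty\bigl(|\y|^{-1}\Omega_T[\y]\bigr)<\infty
\]
for some $T$, and is infinite otherwise.
\end{theorem}

\subsection{Approximations with star-shaped targets}

Transference leads to the condition $\Theta^\top\y\in\Omega_T[\y]+\Z^m$. The sets $\Omega_T[\y]$ are unions of convex sets in arbitrary positions. The one geometric property we can use is that they are \emph{star-shaped}: a set $S$ is so called if $tS\subseteq S$ for $0<t\le1$. This property turns out to be enough.

Call a function $s:\Z^n\setminus\{{\bf0}\}\to[0,\infty)$ \emph{regular} if, for every $\y$, the sequence $q^{-m}s(q\y)$, $q=1,2,\dots$, is non-increasing.

\begin{theorem}\label{star}
Let $S_\y\subset\R^m$, $\y\in\Z^n\setminus\{{\bf0}\}$, be uniformly bounded star-shaped Borel sets such that $\y\mapsto\vol S_\y$ is regular. The set of $\Theta$ with $\Theta^\top\y\in S_\y+\Z^m$ for infinitely many $\y$ has zero or full measure according as $\sum_\y\vol S_\y$ converges or diverges.
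\end{theorem}

The main case is $n=1$. There the closest earlier result is Gallagher's theorem \cite{G} on decreasing sequences of sets which contain, with each point, the coordinate box between that point and the origin. Dodson and Kristensen \cite{DK} treated a class of planar star bodies. For sets adapted to the coordinate axes, overlaps can be controlled by taking each numerator coprime to the denominator. A general star-shaped set may concentrate near any rational hyperplane. We therefore impose a weak coprimality condition in all rational directions at once, and estimate the remaining overlaps by Fourier analysis after averaging over dilations.

\subsection{Structure of the paper}

Section \ref{secgeom} contains the geometry of numbers that we need. In Section \ref{secappl} we deduce Corollary \ref{weights} from Theorem \ref{main}, treat approximation with all weights simultaneously, and discuss the hypotheses. The four theorems are proved in Section \ref{secproofs}.

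\section{On geometry of numbers}\label{secgeom}

\subsection{Counting and transference}

\begin{lem}\label{count}
Let $D\subset\R^r$ be a body with successive minima $\mu_1\le\dots\le\mu_r$ with respect to a lattice $\Lambda$. Then $\#(D\cap\Lambda)\asymp\prod_i(1+1/\mu_i)$. In particular, if $D\cap\Lambda$ spans $\R^r$, then $\#(D\cap\Lambda)\ll\vol D/\det\Lambda$.
\end{lem}

For the upper bound see \cite{BHW}. For the lower bound, take independent lattice vectors $\bv_i\in\mu_iD$ and count the sums $\sum k_i\bv_i$ with $|k_i|\le1/(r\mu_i)$. The last assertion follows from Minkowski's second theorem.

The next lemma is the classical inhomogeneous transference principle; compare \cite[Ch.~V, Theorem XVII]{C57}. We include a proof for general bodies.

\begin{lem}\label{transfer}
There is $C=C(d)\ge1$ such that the following holds for all $\Theta$, $\et$ and all windows $(U,V)$.
\begin{enumerate}
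\item[(1)] If $h_U(\y)+h_V(\Theta^\top\y-\x)<\|\y\cdot\et\|$ for some $\y\in\Z^n$, $\x\in\Z^m$, then \eqref{system} has no solution.
\item[(2)] If \eqref{system} has no solution, then $\Theta^\top\y\in CV^\circ+\Z^m$ for some nonzero $\y\in CU^\circ\cap\Z^n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Theta\q-\et\in\bu+\Z^n$, then $\y\cdot\et\equiv(\Theta^\top\y-\x)\cdot\q-\y\cdot\bu\pmod1$. This gives (1).

For (2), let $|\cdot|_K$ be the norm with unit ball $K=U\times V$. The lattice $\Lambda=\{(\Theta\q-\p,\q)\}$ has dual lattice $\{(\y,\x-\Theta^\top\y)\}$, where $\p,\q,\x,\y$ run over integer vectors. By John's theorem, $|\cdot|_K$ is within a factor $\sqrt d$ of a Euclidean norm. By Hermite's theorem, $\Lambda$ has a basis $\bu_1,\dots,\bu_d$ whose lengths in that norm have product $\ll$ the covolume. The dual basis $\bv_k=(\y_k,\x_k-\Theta^\top\y_k)$ then satisfies $|\bu_k|_K\,h_K(\bv_k)\ll1$.

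Write $(\et,{\bf0})=\sum_k(\y_k\cdot\et)\bu_k$ and round the coefficients to the nearest integers. If \eqref{system} has no solution, we get $\sum_k\|\y_k\cdot\et\|\,|\bu_k|_K>1$. Hence for some $k$ we have $\y_k\ne{\bf0}$ and $|\bu_k|_K>2/d$. For this $k$,
$h_U(\y_k)+h_V(\Theta^\top\y_k-\x_k)=h_K(\bv_k)\ll1$.
\end{proof}

\subsection{Integer points in unions of polar bodies}

The following lemma absorbs the constants of Lemma \ref{transfer}. It takes the place of quasimultiplicativity.

\begin{lemma}\label{union}
Let $Y$ be a union of sets $U^\circ$, where the $U$ are bodies contained in $\B_n$. For every $t>0$ we have $\#(tY\cap\Z^n)\asymp_t\vol Y$. Consequently, for any collection $\W$ of windows,
\begin{equation}\label{fubini}
\sum_{\y\in\Z^n}\vol\Omega_\W[\y/t]\asymp_t\vol\Omega_\W .
\end{equation}
\end{lemma}

\begin{proof}
We have $h_U(\bv)\le n|\bv|$. So the unit cubes centred at the points of $tY\cap\Z^n$ lie in $(t+n)Y$, which gives the upper bound.

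By Dirichlet's theorem there is $J=J(n,t)$ such that each $\bv\in\R^n$ satisfies $|j\bv-\y|\le t/(2n)$ for some $\y\in\Z^n$ and some integer $1\le j\le J$. If $\bv\in\frac t{2J}U^\circ$, then $h_U(\y)<t$. Thus $\frac t{2J}Y$ is covered by the cubes $j^{-1}(\y+\frac t{2n}\B_n)$ with $j\le J$ and $\y\in tY\cap\Z^n$. This gives the lower bound.

For \eqref{fubini}, take $Y=\{\y:(\y,\z)\in\Omega_\W\}$ and integrate over $\z$.
\end{proof}

From now on $\kappa=1/64$. We need many integer vectors to which Lemma \ref{transfer}(1) applies. The idea of producing them by translation in a coordinate direction comes from \cite[Lemma 4.4]{KK}.

\begin{lemma}\label{witness}
Consider finitely many windows $(U,V)$, each with an admissible shift $\et$. Let $Y$ be the union of the sets $U^\circ$. Let $G$ be the set of $\y\in\Z^n$ which satisfy
\begin{equation}\label{wit}
\|\y\cdot\et\|\ge h_U(\y)+\kappa
\end{equation}
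for at least one of the windows. Then $G\subseteq Y\setminus\{{\bf0}\}$ and $\#G\gg\vol Y$.
\end{lemma}

\begin{proof}
The inclusion is clear. Let $\y\in\kappa U^\circ$ be an integer point outside $G$, so that $\|\y\cdot\et\|<2\kappa$. Choose $i$ with $\theta:=\|\eta_i\|\ge2h_U(\e_i)$, and put $l=\lceil1/(8\theta)\rceil$. For $l\le j\le2l-1$ we have $1/8\le j\theta\le1/2$, and hence
\[
\|(\y+j\e_i)\cdot\et\|-h_U(\y+j\e_i)\ge j\theta/2-3\kappa\ge\kappa .
\]
So these $l$ points $\y+j\e_i$ belong to $G$. They lie in a maximal string $I$ of points of $G$ which are consecutive in the direction $\e_i$. Since $\#I\ge l$, the point $\y$ is one of the $\#I$ points immediately preceding $I$. Summing over all strings and directions, we get $\#(\kappa Y\cap\Z^n)\le(n+1)\#G$. Now apply Lemma \ref{union}.
\end{proof}

\section{Applications}\label{secappl}

\subsection{Arbitrary weight functions}\label{secweights}

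\begin{proof}[Proof of Corollary \ref{weights}]
First let $g(T)\to0$. For large $T$ let $\F_T$ consist of the single window
\[
U_T=\prod_i[-\alpha_i(g(T)),\alpha_i(g(T))],\qquad V_T=\prod_j[-\beta_j(T),\beta_j(T)].
\]
The sets $U_T^\circ$ increase, and $\vol U_T^\circ\asymp1/\alpha(g(T))$. The sets $V_T^\circ$ decrease to $\{{\bf0}\}$, and $\vol V_T^\circ=2^m/(m!\,\beta(T))$.

Put $t_l=\beta^{-1}(l)$. The layer $V_{t_l}^\circ\setminus V_{t_{l+1}}^\circ$ has volume $\asymp l^{-2}$. If $t_l\ge T$ and $\z$ is in this layer, the set $\{\y:(\y,\z)\in\Omega_T\}$ contains $U_{t_l}^\circ$ and is contained in $U_{t_{l+1}}^\circ$. Hence $\vol\Omega_T$ is finite exactly when \eqref{newseries} converges, and Theorem \ref{main} applies.

If $g$ does not tend to zero, then \eqref{newseries} converges. In this case $g$ eventually exceeds the function $\alpha^{-1}(\beta(T)^{-1/2})$, for which we have just proved full measure.
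\end{proof}

Suppose that $\beta$ is quasimultiplicative with base $L$, as it is when all $\beta_j$ are. Put $a_k=1/\bigl(\beta(L^k)\alpha(g(L^k))\bigr)$. For large $k$, the part of \eqref{oldseries} with $L^k\le l<L^{k+1}$ is $\gg_\beta a_k$ and $\ll_\beta a_{k+1}$. The same is true of the part of \eqref{newseries} with $\beta(L^k)\le l<\beta(L^{k+1})$. So the two series converge together, and Theorem \ref{Nec} follows.

In general they do not. Let $m=n=1$ and $\alpha(T)=T$. If $\beta(T)=1+\log T$ and $g(T)=(1+\log T)^{-1/2}$ for $T\ge1$, then \eqref{oldseries} diverges and \eqref{newseries} converges. If $\beta(T)=e^{T-1}$ and $g(T)=Te^{1-T}$, the reverse happens.

\subsection{All weights simultaneously}

Theorem \ref{main} also covers families with several parameters. Let $\rho\in\R^n$ and $\sigma\in\R^m$ denote vectors with positive entries and $\sum\rho_i=\sum\sigma_j=1$.

\begin{corollary}
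Let $g$ be positive, non-increasing and tend to zero, and let $\et$ have no integer coordinate. Consider the matrices $\Theta$ such that, for all large $T$, the system
\[
\|\Theta_i\q-\eta_i\|\le g(T)^{\rho_i}\quad(1\le i\le n),\qquad|q_j|\le T^{\sigma_j}\quad(1\le j\le m)
\]
has an integer solution for every $\rho$ and $\sigma$. They form a set of full or zero measure according as
\begin{equation}\label{allw}
\sum_{l=2}^\infty\frac{(\log l)^{d-2}}{l^2g(l)}
\end{equation}
converges or diverges.
\end{corollary}

\begin{proof}
For large $T$ these boxes form a family with $\vol U=2^ng(T)$. The shift is admissible because $\min_ig(T)^{\rho_i}\le g(T)^{1/n}$. The polar of a box lies in the open box with reciprocal half-sides, and contains $1/d$ times that box. So $\vol\Omega_T\asymp\vol\bigcup_{t\ge T}Y_t\times Z_t$, where
\[
Y_t=\Bigl\{\y:\prod_i\max\{1,|y_i|\}<\frac1{g(t)}\Bigr\},\qquad
Z_t=\Bigl\{\z:|\z|<1,\ \prod_j|z_j|<\frac1t\Bigr\}.
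\]
Here $\vol Y_t\asymp g(t)^{-1}|\log g(t)|^{n-1}$ and $\vol(Z_l\setminus Z_{l+1})\asymp l^{-2}(\log l)^{m-1}$. As in the previous proof, $\vol\Omega_T$ is finite if and only if
\[
\sum_l\frac{(\log l)^{m-1}|\log g(l)|^{n-1}}{l^2g(l)}<\infty .
\]
If $g(l)\le1/l$ infinitely often, then this series and \eqref{allw} both diverge, as one sees from the blocks $[l,2l]$. Otherwise, the terms with $g(l)\ge l^{-1/2}$ have a finite sum in both series, and $|\log g(l)|\asymp\log l$ for all other large $l$.
\end{proof}

\subsection{On the hypotheses}

Integer shifts have to be excluded, because Dirichlet's theorem holds for every matrix with $g(T)=1/T$. Neither inclusion in the definition of a window can be omitted, as the following examples with $\eta_1\notin\Z$ show. In both, the system reduces to a one-dimensional one covered by Corollary \ref{weights}.

Let $U_T=[-T^{-1/2},T^{-1/2}]$ and $V_T=[-T,T]\times[-1/T,1/T]$. Then $q_2=0$ and almost every $\Theta$ is Dirichlet, although $\vol(U_T^\circ\times V_T^\circ)\to\infty$.

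Let $U_T=[-T^{-2},T^{-2}]\times[-T^{3/2},T^{3/2}]$ and $V_T=[-T,T]$. Then the second row imposes no condition and almost no $\Theta$ is Dirichlet. But $\vol\Omega_1<\infty$, since the polars with $2^k\le T<2^{k+1}$ lie in a box of volume $O(2^{-k/2})$.

\section{Proofs}\label{secproofs}

\subsection{Overlap estimates}

We use the Fourier transform $\widehat F(\xi)=\int F(\bv)e^{-2\pi i\xi\cdot\bv}\,d\bv$. A nonzero $\xi\in\Z^m$ is a multiple of a primitive vector $\bh$, and we put $\hgt\xi=|\bh|$.

\begin{lemma}\label{radial}
Let $S\subseteq\frac14\B_m$ be a Borel set and let $1\le H\le b$. Then
\[
\int_{1/2}^1\ \sum_{\hgt\xi\ge H}\bigl|\widehat{1_S}(\tau b\xi)\bigr|^2\,d\tau\ll\frac{\vol S}{bH}.
\]
\end{lemma}

\begin{proof}
The left side is $\int|\widehat{1_S}|^2\,d\mathfrak m$ for the measure $\mathfrak m=\sum_{\hgt\xi\ge H}\int_{1/2}^1\delta_{\tau b\xi}\,d\tau$. Fix a smooth compactly supported function $\omega$ equal to $1$ on $\B_m$. Then $\widehat{1_S}=\widehat{1_S}*\widehat\omega$, so $|\widehat{1_S}|^2\ll|\widehat{1_S}|^2*|\widehat\omega|$ by the Cauchy--Schwarz inequality. By Plancherel's theorem and the rapid decay of $\widehat\omega$, it suffices to prove that
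\begin{equation}\label{cube}
\mathfrak m\bigl(\zeta+\tfrac14\B_m\bigr)\ll1/(bH)\qquad\text{for all }\zeta\in\R^m .
\end{equation}

Let $\Xi$ be the set of $\xi$ with $\hgt\xi\ge H$ and $|\tau b\xi-\zeta|\le1/4$ for some $\tau\in[1/2,1]$. We may assume that $\Xi\neq\emptyset$, so that $|\zeta|\ge1/4$. Put $X=|\zeta|/b$. Each $\xi\in\Xi$ satisfies $X/2\le|\xi|\le4X$, and so contributes at most $1/(bX)$ to \eqref{cube}. It remains to show that $\#\Xi\ll X/H$.

The set $\Xi$ lies in the body $D=b^{-1}([-2,2]\zeta+\B_m)$. If all integer points of $D$ are multiples of one primitive vector, then that vector has norm at least $H$, and $\#\Xi\le8X/H$. Otherwise the first two successive minima of $D$ are at most $1$, and Lemma \ref{count} gives
\[
b^2\,\#(D\cap\Z^m)\ll\#(bD\cap\Z^m)\ll|\zeta|=bX .
\]
So $\#\Xi\ll X/b\le X/H$.
\end{proof}

Fix a smooth probability density $\phi$ supported in $[1/2,1]$. Let $S,S'\subseteq\frac14\B_m$ be Borel sets of volumes $\sigma,\sigma'$, and let $1\le a\le b$. For $\bv\in\R^m$ and $\K\subseteq\Z^m$ put
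\[
F(\bv)=\frac{\vol\bigl(bS\cap(aS'+\bv)\bigr)}{(ab)^m},\qquad
J(\K)=\int\phi(\tau)\,\tau^{-m}\sum_{\bk\in\K}F(\bk/\tau)\,d\tau .
\]
The function $F$ is continuous and vanishes outside $\frac b2\B_m$. Moreover,
\begin{equation}\label{Fprop}
0\le F\le\frac{\sigma'}{b^m},\qquad\int F=\sigma\sigma',\qquad
\widehat F(\xi)=\widehat{1_S}(b\xi)\,\overline{\widehat{1_{S'}}(a\xi)},\qquad
\int|\widehat F|\le\frac{\sqrt{\sigma\sigma'}}{(ab)^{m/2}} .
\end{equation}
Let $\K_H$ be the set of $\bk\in\Z^m$ with $\bh\cdot\bk\ne0$ for all primitive $\bh\in\Z^m$ with $|\bh|\le H$.

\begin{lemma}\label{overlap}
For $1\le H\le b$ we have
\begin{align}
J(\Z^m)&\ll\sigma\sigma'+H^m\frac{\sigma'}b+H^{-1/2}\sqrt{\frac{\sigma\sigma'}{ab}},\label{estA}\\
J(\K_H)&\ll H^m\sigma\sigma'+H^{-1}\Bigl(\frac ba\Bigr)^{(m-1)/2}\sqrt{\frac{\sigma\sigma'}{ab}}.\label{estB}
\end{align}
\end{lemma}

\begin{proof}
{\bf Proof of \eqref{estA}.} By Lemma \ref{radial} with $H=1$ and the Cauchy--Schwarz inequality, $\sum_{\xi\in\Z^m}|\widehat F(\tau\xi)|$ is integrable over $[1/2,1]$. This justifies, for almost every $\tau$, the applications of Poisson summation to $F$ and $R$ below. First,
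\[
J(\Z^m)=\int\phi(\tau)\sum_{\xi\in\Z^m}\widehat F(\tau\xi)\,d\tau .
\]
The term $\xi={\bf0}$ equals $\sigma\sigma'$. For the terms with $\hgt\xi\ge H$, use the Cauchy--Schwarz inequality, and apply Lemma \ref{radial} to $(S,b,H)$ and to $(S',a,1)$. Their total is $\ll(\sigma/(bH))^{1/2}(\sigma'/a)^{1/2}$.

The other $\xi$ lie on $O(H^m)$ lines $\Z\bh$ with $\bh$ primitive. Fix one of them, and let $R$ be the density of the image of $F(\bv)\,d\bv$ under $\bv\mapsto\bh\cdot\bv$. Then $R$ is continuous with compact support, $\widehat R(t)=\widehat F(t\bh)$, and $0\le R\ll\sigma'/b$ by \eqref{Fprop}. Poisson summation gives
\[
\sum_{j\ne0}\widehat F(\tau j\bh)=\frac1\tau\sum_{l\in\Z}R(l/\tau)-\int R .
\]
Integrate against $\phi$, substituting $t=l/\tau$ when $l\neq0$. The result is
\[
R(0)\int\frac{\phi(\tau)}\tau\,d\tau+\int R(t)\bigl(w(t)-1\bigr)\,dt,\qquad
w(t)=\frac1{|t|}\sum_{l\ge1}\phi\Bigl(\frac l{|t|}\Bigr).
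\]
We have $w(t)=0$ for $0<|t|<1$, and $w(t)=\sum_{k\in\Z}\widehat\phi(k|t|)=1+O(t^{-2})$ for $|t|\ge1$. So each line contributes $O(\sigma'/b)$, and \eqref{estA} follows.

\medskip
{\bf Proof of \eqref{estB}.} Let $\K'=\K_H\cap b\B_m$. We claim that for $\xi\in\R^m$ with $|\xi|\ge H$, and for $t\ge1$,
\begin{equation}\label{slab}
\#\{\bk\in\K':\ |\bk\cdot\xi|\le t\}\ll t\,b^{m-1}/H .
\end{equation}
The body $D=\{\bv\in b\B_m:|\bv\cdot\xi|\le t\}$ has volume $\ll tb^{m-1}/H$. Let $L$ be the span of $D\cap\Z^m$.
\begin{itemize}
\item If $L=\R^m$, then \eqref{slab} follows from Lemma \ref{count}.
\item Suppose that $L=\bh^\perp$ with $\bh$ primitive. If $|\bh|\le H$, then $D$ contains no point of $\K_H$. If $|\bh|>H$, then $L\cap\Z^m$ has determinant greater than $H$, and Lemma \ref{count}, applied in $L$, gives $\#(D\cap\Z^m)\ll b^{m-1}/H$.
\item If $\dim L\le m-2$, then $\#(D\cap\Z^m)\ll b^{m-2}\le b^{m-1}/H$.
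\end{itemize}
This proves \eqref{slab}.

Fix a smooth function $\chi\ge1_{[1,2]}$ supported in $[1/2,3]$. Since $F\ge0$,
\begin{equation}\label{chi}
J(\K_H)\ll\int\chi(\lambda)\sum_{\bk\in\K'}F(\lambda\bk)\,d\lambda .
\end{equation}
Fix a Schwartz function $\Psi$ with $\widehat\Psi=1$ on $\B_m$, and put $\Psi_H(\bv)=H^m\Psi(H\bv)$. Split $F=F_1+F_2$, where $F_1=F*\Psi_H$. We have $\sum_{\bk\in\Z^m}|\Psi_H(\lambda\bk-\bv)|\ll H^m$ for all $\bv$ and all $\lambda\ge1/2$. So $F_1$ contributes $O(H^m\sigma\sigma')$ to \eqref{chi}.

The transform $\widehat{F_2}$ vanishes on $H\B_m$, and $|\widehat{F_2}|\ll|\widehat F|$. By Fourier inversion, the contribution of $F_2$ is
\[
\ll\int_{|\xi|\ge H}|\widehat F(\xi)|\sum_{\bk\in\K'}|\widehat\chi(\bk\cdot\xi)|\,d\xi
\ll\frac{b^{m-1}}H\cdot\frac{\sqrt{\sigma\sigma'}}{(ab)^{m/2}} .
\]
Here we used $|\widehat\chi(t)|\ll(1+|t|)^{-2}$, the bound \eqref{slab} for $t=1,2,4,\dots$, and \eqref{Fprop}. This is the second term of \eqref{estB}.
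\end{proof}

\subsection{Proof of Theorem \ref{star}}

We prove a quantitative statement which also allows part of the targets to be discarded.

\begin{proposition}\label{key}
Let $0<\delta\le1$, let $s$ be a regular function with finite support, and put $M=\sum_\y s(\y)$. Let $S_\y\subseteq\frac14\B_m$ be star-shaped Borel sets, possibly empty, such that
\[
\vol S_\y\le s(\y)\quad\text{for all }\y\ne{\bf0},\qquad\sum_\y\vol S_\y\ge\delta M .
\]
Then the set of $\Theta\in\T^{nm}$ with $\Theta^\top\y\in S_\y+\Z^m$ for some $\y\ne{\bf0}$ has measure $\gg_\delta\min\{1,M\}$.
\end{proposition}

\begin{proof}
We may assume that $M>0$ and that $S_\y=\emptyset$ whenever $s(\y)=0$. In Steps 1--3 we take $n=1$ and suppose that $s$ is supported on positive integers $q$. We write $\x=\Theta^\top\in\T^m$.

Let $I_j=[2^j,2^{j+1})\cap\Z$ and $M_j=2^j\max_{I_j}s$. By regularity, $s(q)\le4^ms(q')$ for $q\in I_j$ and $q'\in I_{j-1}$. Hence $\sum_jM_j\ll M$.

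\medskip
{\bf Step 1: Sieving the rational points.} Let $\Delta$ be a positive integer. Call $(\p,q)$, where $\p\in\Z^m$, \emph{good} if
\[
\gcd(q,\bh\cdot\p)\le\Delta|\bh|^{m+1}\qquad\text{for every primitive }\bh\in\Z^m .
\]
This depends only on $\p$ modulo $q$. Let $\varepsilon_q$ be the proportion of residues which are not good. For primitive $\bh$ and $u\mid q$, the proportion of $\p$ with $u\mid\bh\cdot\p$ is $1/u$. Therefore
\[
\sum_{q\in I_j}\varepsilon_q\le\sum_\bh\ \sum_{u>\Delta|\bh|^{m+1}}\frac{2^{j+1}}{u^2}\ll\frac{2^j}\Delta .
\]
Let $\x$ be uniform on $\T^m$, and let $\tau$ be independent of $\x$ with density $\phi$. Put
\[
N_q=\tau^{-m}\sum_{\p:\ (\p,q)\text{ good}}1_{\tau S_q}(q\x-\p),\qquad N=\sum_qN_q .
\]
Then $\E N=\sum_q(1-\varepsilon_q)\vol S_q\ge\delta M-O(M/\Delta)$. Fix $\Delta=\Delta(m,\delta)$ so that $\E N\ge\delta M/2$. In the rest of the proof, constants may depend on $\delta$.

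\medskip
{\bf Step 2: One pair of denominators.} Let $q\le r$, with $q\in I_i$ and $r\in I_j$. Put
\[
\ell=\gcd(q,r),\quad a=q/\ell,\quad b=r/\ell,\quad\rho=b/a,\quad\nu=\min\{\ell,b\},\quad X=\frac{\ell(M_i+M_j)}{qr}.
\]
We claim that, for some $\gamma=\gamma(m)>0$,
\begin{equation}\label{pair}
\E(N_qN_r)\ll\frac{\ell^{1/2}M_iM_j}{qr}+(\rho\nu)^{-\gamma}X .
\end{equation}

Define $F$ and $J$ with $S=S_q$ and $S'=S_r$. In the product $N_qN_r$, group the pairs $(\p,\p')$ by the value of $\bk=a\p'-b\p$. The integer pairs with a given $\bk$ are $(\p_0+a\bu,\p_0'+b\bu)$, $\bu\in\Z^m$, for some $\p_0,\p_0'$. After integration over $\x$, all of these pairs together, good or not, contribute
\[
\tau^{-2m}\int_{\R^m}1_{\tau S}(a\bw-\p_0)\,1_{\tau S'}(b\bw-\p_0')\,d\bw=\tau^{-m}F(\bk/\tau).
\]
So $\E(N_qN_r)\le J(\K)$ for any set $\K$ containing all the values of $\bk$ which come from good pairs. Since $\sigma\le2M_i/q$ and $\sigma'\le2M_j/r$, we have
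\[
\sigma\sigma'\ll\frac{M_iM_j}{qr},\qquad\sqrt{\frac{\sigma\sigma'}{ab}}\ll X,\qquad\frac{\sigma'}b\ll\frac X\rho .
\]

Put $H=\nu^{1/(2m+2)}$, and suppose first that $\nu>\Delta^2$ and $H\ge\rho^m$. If $\bh\cdot\bk=0$ for a primitive $\bh$, then $a\,\bh\cdot\p'=b\,\bh\cdot\p$, so $b$ divides $\gcd(r,\bh\cdot\p')$. For good $(\p',r)$ this forces $|\bh|>H$, because $\Delta H^{m+1}=\Delta\nu^{1/2}<b$. So we may take $\K=\K_H$. Now $H^m\le\ell^{1/2}$ and $H^{-1}\rho^{(m-1)/2}\le(H\rho)^{-1/2}$, so \eqref{estB} gives \eqref{pair}.

In the remaining case $\nu\le\Delta^2\rho^{2m(m+1)}$. Take $\K=\Z^m$ and apply \eqref{estA} with $\rho^{1/(2m)}$ in place of $H$. We get $\E(N_qN_r)\ll\sigma\sigma'+\rho^{-1/(4m)}X$, which again gives \eqref{pair}.

\medskip
{\bf Step 3: The second moment.} There are $O(2^{i+j}/\ell^2)$ pairs $(q,r)\in I_i\times I_j$ with greatest common divisor $\ell$. For them $\rho\gg2^{j-i}$ and $\nu\ge\min\{\ell,2^j/\ell\}$. So the sum of \eqref{pair} over $q\le r$ in these blocks is
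\[
\ll M_iM_j\sum_\ell\ell^{-3/2}+\frac{M_i+M_j}{2^{\gamma(j-i)}}\sum_{\ell<2^{j+1}}\frac{\ell^{-\gamma}+(\ell/2^j)^\gamma}\ell
\ll M_iM_j+\frac{M_i+M_j}{2^{\gamma(j-i)}} .
\]
Summing over $i\le j$ gives $\E N^2\ll M^2+M$. Hence $N>0$ with probability at least $(\E N)^2/\E N^2\gg\min\{1,M\}$. If $N>0$, then $q\x\in S_q+\Z^m$ for some $q$, because $\tau S_q\subseteq S_q$. This proves the special case.

\medskip
{\bf Step 4: The general case.} For primitive $\y\in\Z^n$ put $M(\y)=\sum_{q\ge1}s(q\y)$. Call $\y$ \emph{rich} if $\sum_{q\ge1}\vol S_{q\y}\ge\delta M(\y)/2$. The sum of $M(\y)$ over rich $\y$ is at least $\delta M/2$. So there is a finite set $P$ of rich vectors, no two of them opposite, with $\sum_PM(\y)\ge\delta M/4$.

For $\y\in P$ let $A_\y$ be the set of $\Theta$ with $q\Theta^\top\y\in S_{q\y}+\Z^m$ for some $q\ge1$. The map $\Theta\mapsto\Theta^\top\y$ from $\T^{nm}$ to $\T^m$ preserves measure. So the special case gives $\vol A_\y\gg\min\{1,M(\y)\}$, and hence $\Sigma:=\sum_P\vol A_\y\gg\min\{1,M\}$.

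For distinct $\y,\y'\in P$, the map $\Theta\mapsto(\Theta^\top\y,\Theta^\top\y')$ is a surjective homomorphism onto $\T^{2m}$. Thus the sets $A_\y$ are pairwise independent, as in the classical proof of Groshev's theorem \cite{Sp}. By the Cauchy--Schwarz inequality, their union has measure at least $\Sigma^2/(\Sigma^2+\Sigma)\gg\min\{1,M\}$.
\end{proof}

To pass from positive to full measure we use an argument which goes back to Cassels \cite{C50}.

\begin{lem}\label{doubling}
Let $G_1\supseteq G_2\supseteq\cdots$ be measurable subsets of $\T^{nm}$ with $2G_{k+1}\subseteq G_k$ and $\inf_k\vol G_k>0$. Then $G=\bigcap_kG_k$ has full measure.
\end{lem}

Indeed, $\vol G>0$ and $2G\subseteq G$, and the doubling map is measure preserving and ergodic.

\begin{proposition}\label{limsup}
Let $s$ be regular with $\sum_\y s(\y)=\infty$, and let $S_\y\subseteq\frac14\B_m$ be star-shaped Borel sets with $\vol S_\y\le s(\y)$. Suppose that, for some $\delta>0$ and all large $R$,
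\[
\sum_{|\y|\le R}\vol S_\y\ge\delta\sum_{|\y|\le R}s(\y).
\]
Then for almost every $\Theta$ there are infinitely many $\y$ with $\Theta^\top\y\in S_\y+\Z^m$.
\end{proposition}

\begin{proof}
Let $G_k$ be the set of $\Theta$ with $\Theta^\top\y\in2^{-k}S_\y+\Z^m$ for some $|\y|>k$. Consider the sets $2^{-k}S_\y$ with $k<|\y|\le R$, and the regular function $2^{-km}s(\y)1_{|\y|\le R}$. For large $R$ they satisfy the hypotheses of Proposition \ref{key} with $\delta/2$, and $M\ge1$. Thus $\vol G_k\gg_\delta1$ uniformly in $k$, and Lemma \ref{doubling} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
The convergence case is the Borel--Cantelli lemma. In the divergence case, shrink all the sets by a common factor so that they lie in $\frac14\B_m$, and apply Proposition \ref{limsup} with $s(\y)=\vol S_\y$.
\end{proof}

\subsection{Proof of Theorem \ref{twosided} and Theorem \ref{main}}

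For a fixed window, the pairs $(\Theta,\et)$ for which \eqref{system} is solvable form a closed set. So $E(\W)$ is open, and all the sets of Dirichlet matrices and pairs are Borel.

\begin{proof}[Proof of Theorem \ref{twosided}]
Write $\Omega=\Omega_\W$. By Lemma \ref{transfer}(2), each $\Theta\in E(\W)$ satisfies $\Theta^\top\y\in C\,\Omega[\y/C]+\Z^m$ for some nonzero $\y\in\Z^n$. Here and below, a scalar in front of $\Omega[\cdot]$ multiplies the fibre. By \eqref{fubini},
\[
\vol E(\W)\le C^m\sum_\y\vol\Omega[\y/C]\ll\vol\Omega .
\]

For the lower bound, let $k\ge0$ and $\varepsilon=2^{-k}\kappa$. Let $S_\y$ be the union of the sets $\varepsilon V^\circ$ over those windows of $\W$ for which \eqref{wit} holds. Let $E_k(\W)$ be the set of $\Theta$ with $\Theta^\top\y\in S_\y+\Z^m$ for some $\y$. By Lemma \ref{transfer}(1), $E_k(\W)\subseteq E(\W)$. We prove that, uniformly in $k$,
\begin{equation}\label{lower}
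\vol E_k(\W)\gg\min\{1,2^{-km}\vol\Omega\}.
\end{equation}
The case $k=0$ completes the proof of the theorem.

Every compact subset of $\Omega$ is covered by finitely many sets $U^\circ\times V^\circ$, so we may assume that $\W$ is finite. The sets $S_\y$ are star-shaped. They lie in $\frac14\B_m$, because $V\supseteq\B_m$ implies $V^\circ\subseteq\B_m$. Put $s(\y)=\varepsilon^m\vol\Omega[\y]$. This function has finite support, and it is regular because $\Omega[q\y]$ decreases with $q$. Since \eqref{wit} implies $\y\in U^\circ$, we have $\vol S_\y\le s(\y)$.

For each $\z$, apply Lemma \ref{witness} to the windows with $\z\in V^\circ$, and integrate over $\z$. Together with \eqref{fubini}, this gives
\[
\varepsilon^m\vol\Omega\ll\sum_{\y\ne{\bf0}}\vol S_\y\le\sum_{\y\ne{\bf0}}s(\y)\ll\varepsilon^m\vol\Omega .
\]
So Proposition \ref{key} applies with $\delta=\delta(m,n)$ and yields \eqref{lower}.
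\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complement of ${\bf D}^{\et}[\F]$ is $\bigcap_TE(\F_{\ge T})$.

Suppose that $\vol\Omega_{T_0}<\infty$. If $(\y,\z)\in\bigcap_T\Omega_T$, then $\z\in V^\circ$ for windows $(U,V)\in\F_{\ge T_0}$ with $\vol U$ arbitrarily small. We have $\vol U\cdot\vol U^\circ\gg1$, for instance by John's theorem. So the fibre of $\Omega_{T_0}$ over $\z$ has infinite volume, which can happen only for a null set of $\z$. Hence $\bigcap_T\Omega_T$ is null and $\vol\Omega_T\to0$. By Theorem \ref{twosided}, ${\bf D}^{\et}[\F]$ has full measure.

Suppose now that $\vol\Omega_T=\infty$ for all $T$. Choose $T_0$ so that $\et$ is admissible for all of $\F_{\ge T_0}$, and put $G_k=E_k(\F_{\ge T_0+k})$. These sets decrease, $2G_{k+1}\subseteq G_k$, and $\vol G_k\gg1$ by \eqref{lower}. By Lemma \ref{doubling}, almost every $\Theta$ lies in every $G_k$, and hence outside ${\bf D}^{\et}[\F]$.

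The statement for pairs follows by Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{hausdorff}}

As in \cite{He}, we enlarge the targets until they give a limsup set of full Lebesgue measure, and then use the mass transference principle from balls to open sets. Proposition \ref{limsup} lets us do this for targets of any shape.

\begin{thm}[Koivusalo--Rams \cite{KR}, Zhong \cite{Z}; in the form stated in \cite{He}]\label{MTP}
Let $f$ be a dimension function such that $r^{-N}f(r)$ is non-increasing. Let $B_k\subseteq[0,1]^N$ be balls with radii tending to zero and $\vol(\limsup B_k)=1$. Let $O_k\subseteq B_k$ be open sets with $\HH^f_\infty(O_k)>c\vol B_k$ for a fixed $c>0$. Then $\HH^f(\limsup O_k)=\HH^f([0,1]^N)$.
\end{thm}

The assumptions on $f_0$ imply that, for $A\subseteq\R^m$,
\begin{equation}\label{scaling}
t^m\HH^{f_0}_\infty(A)\le\HH^{f_0}_\infty(tA)\le\HH^{f_0}_\infty(A)\qquad(0<t\le1).
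\end{equation}
For nonzero $\y\in\Z^n$ and $t>0$ put
\[
\mathcal C_\y(A)=|\y|^m\HH^{f_0}_\infty(|\y|^{-1}A),\qquad\Phi_{T,t}(\y)=\mathcal C_\y\bigl(t\,\Omega_T[\y/t]\bigr).
\]
The series in the theorem is $\sum_\y\Phi_{T,1}(\y)$. Let $P=\{\y\in\Z^n:\|\y\cdot\et\|\ge1/8\}$.

\medskip
{\bf Step 1: Changing the constants.} Fix $0<t\le t'$. In this step, constants may depend on $t$, $t'$ and $\et$. Since $\et\notin\Z^n$, there is $\bw\in\Z^n$ with $\|\bw\cdot\et\|\ge1/4$. Of any two integer points which differ by $\bw$, at least one is in $P$. So for each $\y$ we can choose $\y^*\in P$ within distance $|\bw|+1$ of $\frac t{2t'}\y$. The map $\y\mapsto\y^*$ has fibres of bounded size, and $|\y|\ll|\y^*|\le|\y|$ for large $|\y|$.

If $\diam U$ is small enough, then $h_U(\y)<t'$ implies $h_U(\y^*)<t$. So $\Omega_T[\y/t']\subseteq\Omega_T[\y^*/t]$ for large $T$. By \eqref{scaling},
\begin{equation}\label{compare}
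\Phi_{T,t'}(\y)\ll\Phi_{T,t}(\y^*)\qquad\text{for all large }T\text{ and }|\y| .
\end{equation}
Each $\Phi_{T,t}(\y)$ is finite, non-decreasing in $t$ and non-increasing in $T$. Hence the property that $\sum_\y\Phi_{T,t}(\y)$ converges for some $T$ does not depend on $t$.

\medskip
{\bf Step 2: Convergence.} Suppose that the series converges for some $T$. Since $\diam V^\circ\to0$, each $\Phi_{T,C}(\y)$ tends to zero as $T\to\infty$. By Step 1 and dominated convergence, $\sum_\y\Phi_{T,C}(\y)\to0$.

Let $T$ be large, so that the sets $A_\y=C\,\Omega_T[\y/C]$ lie in $\frac12\B_m$. By Lemma \ref{transfer}(2), each $\Theta\in[0,1]^{nm}\setminus{\bf D}^{\et}[\F]$ satisfies $\Theta^\top\y-\x\in A_\y$ for some $\y\ne{\bf0}$ and one of $O(|\y|^m)$ integer vectors $\x$.

Fix $\y$ and $\x$, and choose $i$ with $|y_i|=|\y|$. Suppose that $|\y|^{-1}(\Theta^\top\y-\x)$ is confined to a set of diameter at most $r\le1$, and each row of $\Theta$ except the $i$-th to a cube of side $r$. Then the $i$-th row is confined to a set of diameter at most $nr$. So the matrices in $[0,1]^{nm}$ which satisfy the first condition are covered by $O(r^{-m(n-1)})$ cubes of side $r$, and have $f$-content $O(f_0(r))$. Applying this to covers of the sets $|\y|^{-1}A_\y$, we get
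\[
\HH^f_\infty\bigl([0,1]^{nm}\setminus{\bf D}^{\et}[\F]\bigr)\ll\sum_\y\Phi_{T,C}(\y)\to0 .
\]
A set of zero content has zero Hausdorff measure.

\medskip
{\bf Step 3: Enlarging the targets.} From now on the series diverges for every $T$. Fix a large $T$ and put
\[
A_\y=\kappa\,\Omega_T[\y/\kappa],\qquad s(\y)=\min\{1,\Phi_{T,\kappa}(\y)\}.
\]
Each $A_\y$ is an open star-shaped subset of $\kappa\B_m$. The function $s$ is regular by \eqref{scaling}, since $A_{q\y}$ decreases with $q$. By Step 1, $\sum s(\y)=\infty$, and \eqref{compare} with $t=t'=\kappa$ shows that
\begin{equation}\label{density}
\sum_{\y\in P,\ |\y|\le R}s(\y)\gg_{\et}\sum_{|\y|\le R}s(\y)\qquad\text{for all large }R .
\end{equation}

Fix $\y$. Call a half-open coordinate cube $Q\subseteq\frac14\B_m$ \emph{heavy} for $\y$ if $\mathcal C_\y(A_\y\cap Q)\ge\vol Q$. If $Q$ is heavy and $0<t\le1$, then $tQ$ is heavy, by \eqref{scaling} and the inclusion $A_\y\cap tQ\supseteq t(A_\y\cap Q)$. Since $f_0(r)\ge r^m$ for small $r$, every small cube contained in $A_\y$ is heavy.

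It follows that the maximal heavy dyadic subcubes $Q_1,Q_2,\dots$ of $Q_0=[-\frac14,\frac14)^m$ cover $A_\y$. They are disjoint. If $Q_0$ is heavy, their total volume is $2^{-m}$. Otherwise the parent of each $Q_k$ is not heavy, and so
\[
\Phi_{T,\kappa}(\y)\le\sum_k\mathcal C_\y(A_\y\cap Q_k)\le2^m\sum_k\vol Q_k .
\]
In both cases the set $\bigcup_{k\ge1}\bigcup_{0<t\le1}tQ_k$ has volume at least $2^{-m}s(\y)$. It is $\sigma$-compact, star-shaped, and a union of heavy cubes.

For $\y\in P$ with $s(\y)>0$, shrink this set by a dilation to a set $S_\y$ of volume exactly $2^{-m}s(\y)$. For all other $\y$ let $S_\y=\emptyset$. By \eqref{density} and Proposition \ref{limsup}, for almost every $\Theta$ there are infinitely many $\y\in P$ such that $\Theta^\top\y-\x\in Q$ for some $\x\in\Z^m$ and some cube $Q$ which is heavy for $\y$.

\medskip
{\bf Step 4: Mass transference.} Take such $\Theta,\y,\x$ and $Q$, and write the side of $Q$ as $r|\y|$, so that $r\le1/|\y|$. Let $B$ be the open ball of radius $(n+1)r$ about $\Theta$, and let $O=B\cap E(\F_{\ge T})$. We claim that
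\begin{equation}\label{content}
\HH^f_\infty(O)\ge r^{nm}\gg\vol B .
\end{equation}
Since $2\kappa<1/8$, Lemma \ref{transfer}(1) shows that $E(\F_{\ge T})$ contains every $\Theta'$ with $(\Theta')^\top\y-\x\in A_\y\cap Q$. Choose $i$ with $|y_i|=|\y|$, and fix the other rows of $\Theta'$ anywhere within distance $r$ of those of $\Theta$. The $i$-th rows which satisfy this condition form a translate of $\pm|\y|^{-1}(A_\y\cap Q)$, and lie within distance $nr$ of $\Theta_i$. As $Q$ is heavy, this slice of $O$ has $f_0$-content at least $r^m$.

Now cover $O$ by cubes of sides $r_k$. For each slice, the sum of $f_0(r_k)$ over the cubes which meet it is at least $r^m$. Integrating over the other rows gives $\sum_kr_k^{m(n-1)}f_0(r_k)\ge r^{nm}$. This proves \eqref{content}.

Almost every $\Theta$ is the centre of arbitrarily small balls satisfying \eqref{content}. So for each large integer $T$ we can choose finitely many of them, contained in $[0,1]^{nm}$ and of radius at most $1/T$, whose union has measure at least $1-2^{-T}$. List the chosen balls for all $T$ as $B_1,B_2,\dots$, and let $O_1,O_2,\dots$ be the corresponding open sets. Then $\limsup B_k$ has full measure. Since the sets $E(\F_{\ge T})$ decrease, $\limsup O_k$ lies in their intersection, which is the complement of ${\bf D}^{\et}[\F]$. By Theorem \ref{MTP},
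\[
\HH^f\bigl([0,1]^{nm}\setminus{\bf D}^{\et}[\F]\bigr)=\HH^f([0,1]^{nm})=\infty .
\]
This completes the proof. \qed

\end{document}
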